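\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\bP{{\mathbb P}}
\def\rH{\mathrm{H}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}

\title{Fields of Moduli of Genus Six Curves by the Frattini Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
T. Yang proved criteria for a curve of genus $6$ in characteristic $0$ to have a model over its field of moduli, one for each stratum of $M_6$. We give short elementary proofs of all of them. The method is to study a minimal group of semilinear automorphisms that surjects onto the Galois group.
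\end{abstract}

\maketitle

\section{Introduction}
Fix a field $k$ of characteristic $0$ and an algebraic closure $K$. Let $C$ be a smooth connected projective curve over $K$. We say that $C$ \emph{descends} to a subfield of $K$ if it has a model over that subfield.

\subsection{Field of Moduli}
The elements $\sigma\in\Gal(K/k)$ with $C^\sigma\cong C$ form an open subgroup, whose fixed field $k_C$ is the \emph{field of moduli} of $C$. Any extension of $k$ to which $C$ descends contains $k_C$, and the basic problem is to decide whether $C$ descends to $k_C$. By Weil's descent theorem \cite{Wei56}, this is a question about the splitting of a group extension. Bresciani and Vistoli \cite{BV24} recast it as the existence of a rational point on a gerbe.

\subsection{Previous Results on Curves}
D\`ebes and Emsalem \cite{DE99} showed that $C/\Aut(C)$ has a canonical model over $k_C$, and that a rational point on this model makes $C$ descend. Huggins \cite{Hug07} applied this to hyperelliptic curves, and Artebani and Quispe \cite{AQ12} to cyclic $p$-gonal curves; see also \cite{BC15}. Bresciani \cite{Bre23} proved that smooth plane curves of degree prime to $6$ descend, using stacks and the classification of finite subgroups of $\mathrm{PGL}_3$. Yang \cite{Yan26} then treated genus $6$ with the theory of neutral subgroups and neutral representations developed in \cite{BY26, BVY26}.

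\subsection{Our Results}
Suppose that $C$ has genus $6$. If $C$ is not hyperelliptic, trigonal, bielliptic or a plane quintic, its canonical model lies on a unique quintic del Pezzo surface $S_C$, possibly singular; see section~\ref{sect:classification}. We give new proofs of the two main theorems of \cite{Yan26}.

\begin{mainthm}\label{thm:one}
Let $C$ be a smooth curve of genus $6$ over $K$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A hyperelliptic $C$, with hyperelliptic involution $\iota$, descends to $k_C$ whenever $\Aut(C)/\langle\iota\rangle$ is not cyclic.
\item A plane quintic $C$ descends to $k_C$.
\item For a trigonal $C$ that does not descend to $k_C$, the group $\Aut(C)$ is cyclic or has a normal subgroup $C_3$ with cyclic quotient.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:two}
Let $C$ be a smooth curve of genus $6$ over $K$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
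\item A bielliptic $C$ descends to $k_C$.
\item Suppose that $S_C$ is smooth and $C$ does not descend to $k_C$. Then $\Aut(C)\cong C_2$, or else $\Aut(C)\cong D_{10}$ and $\sqrt{-1}\notin k$.
\item Suppose that $S_C$ is singular and not of type $2A_1$. Then $C$ descends to $k_C$.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thm:two} in \cite{Yan26} runs through the possibilities for $\Aut(C)$. On top of the theory of gerbes, it needs a neutrality criterion from \cite{BVY26}, the normalizers of the nineteen classes of subgroups of $S_5$, and the automorphism groups of five singular surfaces together with the normalizers of their finite subgroups.

We choose instead a group $E$ of semilinear automorphisms of $C$ that surjects onto $\Gal(K/k_C)$ and is minimal with this property. The curve descends if $G=E\cap\Aut(C)$ is trivial. Minimality imposes two conditions: a $G$-orbit preserved by $E$ is a single point, and $G$ has determinant $1$ on every semilinear representation of $E$. We apply them to the branch points and differentials of the bielliptic cover, to the five conic classes of the del Pezzo surface, and to its $(-2)$-curves. None of the ingredients listed above is needed. Beyond the classical geometry in section~\ref{sect:classification}, the proof of Theorem~\ref{thm:two} rests on Weil descent and Hilbert's Theorem~90. We also prove Theorem~\ref{thm:one} without quoting \cite{Hug07} or \cite{Bre23}. The plane quintic case uses one more tool, restriction and corestriction in $\rH^2$.

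The individual devices have earlier sources. Lemma~\ref{lem:frattini} is the Frattini argument, and minimal surjecting subgroups are familiar from the theory of Frattini covers \cite[Chapter~22]{FJ08}. Lemma~\ref{lem:minimal}(b) is a group-theoretic form of the fact that a gerbe with a faithful line bundle is neutral \cite[\S2 and Proposition~5.1]{BY26}. Section~\ref{sect:gonal} is the known argument of \cite{DE99, Hug07, AQ12, Yan26} in our notation. Tangent representations are used for descent in \cite{BV24, Bre23}, and restriction and corestriction in \cite{Bre23}. The splitting of the differentials of a bielliptic curve, with the resulting reduction to translations, comes from \cite{Yan26}. Our contribution is to pass to a minimal $E$ at the outset, together with the arguments of sections~\ref{sect:quintic}--\ref{sect:singular} that this makes possible.

\subsection{Structure of the paper}
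Section~\ref{sect:preliminary} contains the two lemmas on which the proofs are based. Section~\ref{sect:classification} collects the geometry of genus $6$ curves. Both theorems are proved in section~\ref{sect:proof}.

\subsection{Convention}
The groups $C_n$ and $D_{2n}$ are cyclic of order $n$ and dihedral of order $2n$. From now on $C$ has genus $6$. Since $k\subset k_C$, it suffices to prove the theorems with $k$ replaced by $k_C$. We therefore assume $k=k_C$, and put $\Gamma=\Gal(K/k)$.

\section{Preliminary on descent}\label{sect:preliminary}

\subsection{Semilinear automorphisms}
Let $\cA$ be the automorphism group of $C$ regarded as a $k$-scheme. It acts on $\rH^0(C,\cO_C)=K$. Because $k=k_C$, we get an exact sequence
\[
1\to\Aut(C)\to\cA\to\Gamma\to1,
\]
in which $\Aut(C)$ is finite. A model of $C$ over a finite extension $L/k$ lifts $\Gal(K/L)$ to a subgroup of finite index in $\cA$, and any two such lifts agree on an open subgroup of $\Gamma$. Declaring these lifts open makes $\cA$ a profinite group.

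An action on a set is \emph{continuous} if its stabilizers are open. The actions on points, divisor classes, tangent vectors and coherent cohomology classes used below are continuous, since each such object is defined over a finite extension of $k$.

\begin{defi}
A \emph{supplement} is an open subgroup $E\subset\cA$ that surjects onto $\Gamma$. Its \emph{kernel} is the normal subgroup $G=E\cap\Aut(C)$ of $E$. A supplement is \emph{minimal} if it contains no other supplement.
\end{defi}

A supplement has index at most $|\Aut(C)|$, so every supplement contains a minimal one.

Weil's theorem \cite{Wei56} says that a semilinear action of $\Gamma$ on a projective $K$-variety comes from a model over $k$, provided that on some open subgroup it comes from a model over a finite extension. For a supplement $E$ with kernel $G$, this applies to the action of $\Gamma=E/G$ on $C/G$, so $C/G$ acquires a model over $k$. In particular, \emph{if some supplement has trivial kernel, then $C$ descends to $k$.}

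\subsection{Minimal supplements}

\begin{lemm}\label{lem:frattini}
Let a supplement $E$ with kernel $G$ act continuously on a set, and suppose that $E$ preserves the orbit $Gx$. Then the stabilizer $E_x$ is a supplement, with kernel $G_x$.
\end{lemm}

\begin{proof}
For $\varphi\in E$ there is $g\in G$ with $\varphi x=gx$. Then $g^{-1}\varphi$ lies in $E_x$ and has the same image in $\Gamma$ as $\varphi$.
\end{proof}

\begin{lemm}\label{lem:minimal}
Let $E$ be a minimal supplement with kernel $G$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item In a continuous action of $E$ on a set, every $G$-orbit preserved by $E$ is a single point.
\item In a continuous semilinear action of $E$ on a finite-dimensional $K$-vector space $V$, every element of $G$ has determinant $1$.
\item Every homomorphism $\chi\colon E\to k^\times$ with open kernel is trivial on $G$.
\end{enumerate}
\end{lemm}

\begin{proof}
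Part (a) follows from Lemma~\ref{lem:frattini} and minimality.

For (b), replace $V$ by its top exterior power, so that $\dim V=1$. The image of $G$ in $K^\times$ is $\mu_n$ for some $n$. Thus $\Gamma=E/G$ acts semilinearly on the line $V^{\otimes n}$, and by Hilbert's Theorem~90 it fixes a vector $w\neq0$. The $n$ vectors $v\in V$ with $v^{\otimes n}=w$ form a $G$-orbit preserved by $E$. By (a), $n=1$.

For (c), apply (b) to the action $\varphi\cdot v=\chi(\varphi)\bar\varphi(v)$ on $V=K$, where $\bar\varphi$ is the image of $\varphi$ in $\Gamma$.
\end{proof}

We will combine part (b) with a standard fact: in characteristic $0$, a finite group that acts faithfully on an irreducible variety and fixes a point acts faithfully on the tangent space at that point.

\section{The classification of smooth genus six curves}\label{sect:classification}
Everything in this section is classical.

\subsection{Geometric classification}
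Suppose that $C$ is not hyperelliptic, trigonal, bielliptic or a plane quintic. Then its canonical model is a quadric section of a unique quintic del Pezzo surface $S_C\subset\bP^5$ with at most rational double points \cite[Claim~5.14]{AH81}. The possible singularity types are $A_1$, $2A_1$, $A_2$, $A_2+A_1$, $A_3$ and $A_4$; see \cite[\S2]{Zha22}.

Let $X\to S_C$ be the minimal resolution. We use the following facts from \cite[Chapter~8]{Dol12}. The surface $X$ is the blow-up of $\bP^2$ at four points, possibly infinitely near. If $S_C$ is smooth, these are distinct points of $\bP^2$ with no three collinear. The class $-K_X$ is nef, and the irreducible curves orthogonal to it are the $(-2)$-curves contracted by $X\to S_C$. The fibre over an $A_n$ point is a chain of $n$ such smooth rational curves, meeting transversally.

In the usual basis $h,e_1,\dots,e_4$ of $\Pic(X)$, define the five \emph{conic classes}
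\[
c_i=h-e_i\quad(1\le i\le4),\qquad c_5=2h-e_1-e_2-e_3-e_4.
\]
They satisfy $c_i\cdot c_j=1$ for $i\ne j$, and they are the only classes with $c^2=0$ and $K_X\cdot c=-2$. The classes with $r^2=-2$ and $K_X\cdot r=0$ are the differences $c_i-c_j$ with $i\ne j$. To check these two lists, write a class as $ah-\sum b_ie_i$. The inequality $(\sum b_i)^2\le4\sum b_i^2$ gives $a\in\{1,2\}$ in the first case and $|a|\le1$ in the second.

\subsection{Algebraic structures attached to the curve}
In each case $\cA$ acts semilinearly on an auxiliary variety.

If $K(C)$ has two distinct subfields of prime index $d$ and genus $\gamma$, the Castelnuovo--Severi inequality gives $6\le 2d\gamma+(d-1)^2$. This fails for $(d,\gamma)=(2,0)$, $(3,0)$ and $(2,1)$. So a hyperelliptic, trigonal or bielliptic map is unique up to an isomorphism of its target, and $\cA$ acts compatibly on that target.

The plane embedding of a smooth quintic is unique up to projective transformations \cite[Appendix~A, \S1, Exercise~18]{ACGH85}. In this case the action of $\cA$ extends to $\bP^2$.

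In the del Pezzo case, $\cA$ acts on the canonical space $\bP^5$ and preserves $S_C$ by uniqueness. It therefore acts on $X$ and permutes $c_1,\dots,c_5$. The action of $\Aut(C)$ on $X$ is faithful, because it is faithful on $C\subset S_C$.

\section{Proof of the main theorems}\label{sect:proof}

\subsection{Hyperelliptic and trigonal}\label{sect:gonal}

\begin{proof}[Proof of Theorem~\ref{thm:one}\textnormal{(i)} and \textnormal{(iii)}]
Let $f\colon C\to P\cong\bP^1_K$ be the map of degree $d\in\{2,3\}$. Let $I$ and $H$ be the kernel and image of $\Aut(C)\to\Aut(P)$. The order of $I$ is $1$ or $d$, so it suffices to show that $C$ descends when $H$ is not cyclic.

In that case $P\to P/H$ has exactly three branch points. The action of $\Gamma=\cA/\Aut(C)$ on $P/H$ defines a genus $0$ curve $Q$ over $k$. The branch locus is a divisor of odd degree on $Q$, so $Q\cong\bP^1_k$. Choose a point of $Q(k)$ over which $C\to P/H$ is unramified, and a point $x\in P$ above it. The orbit $Hx$ is free and preserved by $\cA$, so $\cA_x$ is a supplement with kernel $I$ by Lemma~\ref{lem:frattini}. If $I=1$, we are done. Otherwise $I$ acts simply transitively on $f^{-1}(x)$, and the same lemma gives a supplement with trivial kernel.
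\end{proof}

\subsection{Plane quintics}\label{sect:quintic}
The next proposition holds for every curve of genus $6$, but we need it only here.

\begin{prop}\label{prop:two-group}
The kernel $G$ of a minimal supplement $E$ is a $2$-group.
\end{prop}

\begin{proof}
Let $Y$ be the model of $C/G$ over $k$ defined by $E$, and let $p$ be a prime dividing $|G|$. We first show that $p$ divides the degree of every divisor on $Y$.

Apply Lemma~\ref{lem:minimal}(a) to the conjugation action on the Sylow subgroups of $G$. They are all normal, so $G$ is their product, and $A=G/[G,G]G^p$ is a nontrivial abelian $p$-group. The extension $E/[G,G]G^p$ of $\Gamma$ by $A$ has a class $\alpha\in\rH^2(\Gamma,A)$. We have $\alpha\ne0$, since the preimage in $E$ of a splitting would be a smaller supplement.

Let $y\in Y(k')$ for a finite extension $k'\subset K$ of $k$, and let $x\in C(K)$ lie above $y$. By Lemma~\ref{lem:frattini}, $E_x$ is a supplement relative to the base field $k'$. The kernel of a minimal supplement inside $E_x$ acts trivially on $T_xC$ by Lemma~\ref{lem:minimal}(b), so it is trivial. Hence $\alpha$ restricts to zero on $\Gal(K/k')$. Corestriction gives $[k':k]\,\alpha=0$, so $p$ divides $[k':k]$, as claimed.

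Now suppose that $p$ is odd. Then $|G|\ge3$, so $g(Y)\le2$ by Riemann--Hurwitz. Since $p$ divides $2g(Y)-2$, we get $g(Y)=1$. The ramification divisor of $C\to C/G$ therefore has degree $10$. Its push-forward is $\Gamma$-stable, so $p=5$. Each branch point contributes at least $|G|/2\ge5/2$ to this degree. Thus the reduced branch locus is a divisor on $Y$ of degree between $1$ and $4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}\textnormal{(ii)}]
The line bundle $\omega_{\bP^2}^{\otimes-2}(-C)$ has degree $6-5=1$ and carries a natural action of $\cA$. So $\cA$ acts semilinearly on the space $V$ of linear forms, with $\Aut(C)$ acting faithfully. It preserves the line in $\mathrm{Sym}^5V$ spanned by the equation $F$ of $C$.

Let $G$ be the kernel of a minimal supplement. By Lemma~\ref{lem:minimal}(b), $G$ lies in $\mathrm{SL}(V)$ and fixes $F$. If $G\ne1$, it contains an involution by Proposition~\ref{prop:two-group}, which in suitable coordinates is $(x,y,z)\mapsto(-x,-y,z)$. Then
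\[
F(x,y,0)=F(-x,-y,0)=-F(x,y,0).
\]
So $z$ divides $F$, contrary to the irreducibility of $C$. Hence $G=1$.
\end{proof}

\subsection{Bielliptic}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textnormal{(i)}]
Let $\tau$ be the bielliptic involution and $B=C/\langle\tau\rangle$. Let $E$ be a minimal supplement with kernel $G$. By uniqueness $\tau$ is central in $\cA$, so $E$ preserves both eigenspaces of $\tau$ on $\rH^0(C,\omega_C)$. The $(+1)$-eigenspace is the line $\rH^0(B,\omega_B)$, and the $(-1)$-eigenspace has dimension $5$.

Apply Lemma~\ref{lem:minimal}(b) to each. Since $\tau$ has determinant $-1$ on the second, $\tau\notin G$, and so $G$ acts faithfully on $B$. Since $G$ is trivial on the first, it acts on $B$ by translations. Thus $G$ acts freely on $B$, hence on $C$, and $|G|$ divides $g(C)-1=5$.

Suppose that $|G|=5$. The ten branch points of $C\to B$ form two $G$-orbits, which $E$ permutes. So $E$ preserves the set of divisor classes
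\[
\Sigma=\bigl\{[x]+[y] \mid x,y\text{ branch points in different $G$-orbits}\bigr\}\subset\Pic^2(B).
\]
Choose an origin on $B$, view $G$ as a subgroup of $B(K)$, and write the two orbits as $a+G$ and $b+G$. Summation identifies $\Sigma$ with $a+b+G$, on which $t\in G$ acts by adding $2t$. Hence $\Sigma$ is a single $G$-orbit with five elements, contradicting Lemma~\ref{lem:minimal}(a). So $G=1$.
\end{proof}

\subsection{Smooth del Pezzo surface}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textnormal{(ii)}]
The action on $c_1,\dots,c_5$ gives a homomorphism $\cA\to S_5$. It is injective on $\Aut(C)$. Indeed, the $c_i$ span $\Pic(X)\otimes\mathbb Q$, so an automorphism of $X$ fixing all of them comes from an automorphism of $\bP^2$ fixing four points in general position.

Assume that $C$ does not descend, and let $E$ be any minimal supplement. Its kernel $G$ is nontrivial, so it has an orbit of size at least $2$ in $\{1,\dots,5\}$. By Lemma~\ref{lem:minimal}(a), $E$ moves this orbit to a different one. After renumbering, the $G$-orbits are therefore $\{1,2\}$, $\{3,4\}$, $\{5\}$, and the $E$-orbits are $\{1,2,3,4\}$, $\{5\}$. Lemma~\ref{lem:minimal}(c), applied to the sign character, gives $G=\langle(12)(34)\rangle$. Since $E$ was arbitrary,
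\begin{equation}\label{eq:double}
\text{the kernel of every supplement contains a double transposition.}
\end{equation}

Let $E'\supset E$ be the stabilizer of $5$ in $\cA$, and let $G'\supset G$ be its kernel. We claim that $G'=G$. If $G'$ were transitive on $\{1,2,3,4\}$, Lemma~\ref{lem:frattini} would give a supplement whose kernel fixes $1$ and $5$, contrary to \eqref{eq:double}. So $G'\subset\langle(12),(34)\rangle$. If equality held, the four pairs $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$ would form a free $G'$-orbit preserved by $E'$, and Lemma~\ref{lem:frattini} would again contradict \eqref{eq:double}. This proves the claim.

The $\Aut(C)$-orbit of $5$ is preserved by $E$, so it has one or five elements. Its stabilizer $G'$ has order $2$, so $\Aut(C)$ has order $2$ or $10$. In the second case $\Aut(C)\cong D_{10}$, because $S_5$ has no element of order $10$. Conjugation on the subgroup $C_5\subset D_{10}$ then gives a continuous homomorphism $E\to\Aut(C_5)\cong C_4$ that is nontrivial on $G$. By Lemma~\ref{lem:minimal}(c), $C_4$ does not embed in $k^\times$. That is, $\sqrt{-1}\notin k$.
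\end{proof}

\subsection{Singular del Pezzo surface}\label{sect:singular}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textnormal{(iii)}]
We first show that $\cA$ preserves each $(-2)$-curve of $X$. Draw an arrow $i\to j$ for every $(-2)$-curve of class $c_i-c_j$. Two arrows cannot share a tail or share a head, since the corresponding curves would have intersection number $-1$. Two curves meet exactly when the head of one arrow is the tail of the other. So an $A_n$ point corresponds to a directed path with $n$ arrows, and $\cA$ acts on the resulting directed graph. As the type is not $2A_1$, different singular points give paths of different lengths. Hence $\cA$ fixes every arrow.

Let $E$ be a minimal supplement with kernel $G$. It suffices to find a point $x\in X$ fixed by $G$ such that $G$ acts trivially on $T_xX$.

If two $(-2)$-curves $R$ and $R'$ meet, let $x$ be their intersection point. Then $E$ fixes $x$ and preserves both lines in $T_xX=T_xR\oplus T_xR'$. By Lemma~\ref{lem:minimal}(b), $G$ acts trivially on each. This settles the types $A_2$, $A_2+A_1$, $A_3$ and $A_4$.

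In type $A_1$ there is one $(-2)$-curve $R$, say of class $c_1-c_2$. The group $E$ permutes the three classes $\ell_j=-K_X-c_1-c_j$, for $j=3,4,5$, and
\[
\ell_j^2=K_X\cdot\ell_j=-1,\qquad \ell_j\cdot R=1,\qquad \ell_i\cdot\ell_j=0\quad(i\ne j).
\]
By Riemann--Roch $\ell_j$ is effective. Having anticanonical degree $1$, it is represented by $L_j+nR$ with $L_j$ an irreducible curve and $n\ge0$. Adjunction gives $-1\le L_j^2=-1-2n-2n^2$, so $n=0$. Thus $L_3,L_4,L_5$ are disjoint, and they meet $R$ in three distinct points permuted by $E$.

A set of three points has at most one nontrivial $G$-orbit, and $E$ would preserve it. By Lemma~\ref{lem:minimal}(a), $G$ fixes all three points, so it fixes $R\cong\bP^1$ pointwise. It then acts on the normal bundle $N\cong\cO_R(-2)$ by scalars, and by the same scalars on the one-dimensional space $\rH^1(R,N)$. These scalars are trivial by Lemma~\ref{lem:minimal}(b). So for any $x\in R$, the finite group $G$ acts trivially on $T_xR$ and on $T_xX/T_xR$, hence on $T_xX$.
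\end{proof}

\begin{rema}
Proposition~\ref{prop:two-group} also gives a restriction valid on all of $M_6$, including the type $2A_1$. If $C$ does not descend to $k_C$, the kernel of a minimal supplement contains an involution. If its quotient has genus $\gamma$, its determinant on $\rH^0(C,\omega_C)$ is $(-1)^{6-\gamma}$. Since $\gamma\le3$, Lemma~\ref{lem:minimal}(b) shows that $C$ is a double cover of a curve of genus $0$ or $2$. For cyclic $\Aut(C)$, compare \cite[Theorem~8.2]{BVY26}.
\end{rema}

\end{document}
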